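\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\To}{$\Longrightarrow$}

\title{TIGHT DISTANCE-REGULAR GRAPHS\\ FROM ONE MATRIX EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Fundamental Bound of Juri\v{s}i\'c, Koolen and Terwilliger relates the
second largest and the least eigenvalue of a distance-regular graph. Their
theorem describes the case of equality in four ways: by tight edges, by a
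parametrization of the intersection numbers, by 1-homogeneity, and by the
local graphs. We give a short proof of the whole theorem. The slack in the
bound is a positive multiple of $\|E_1\Pi E_d\|^2$, where $\Pi$ projects onto
the vectors of sum zero on the neighbourhood of a vertex, and all four
descriptions come from the equation $E_1\Pi E_d=0$. In particular,
1-homogeneity follows from a comparison of two dimensions, without the
parametrization and without computing any parameter of the partition.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose $\Gamma$ is a distance-regular graph whose diameter $d$ is at least
$3$, and list its eigenvalues as $k=\theta_0>\theta_1>\cdots>\theta_d$.
Juri\v{s}i\'c, Koolen and Terwilliger \cite{JKT} proved the
\emph{Fundamental Bound}
\begin{equation}\label{FB}
\Bigl(\theta_1+\frac{k}{a_1+1}\Bigr)\Bigl(\theta_d+\frac{k}{a_1+1}\Bigr)
\ \ge\ -\frac{ka_1b_1}{(a_1+1)^2},
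\end{equation}
and called a nonbipartite graph attaining it \emph{tight}. Their main result
consists of (\ref{FB}) and the equivalence of tightness with each of the
following conditions.
\begin{enumerate}
\item Some, or every, local graph is connected and strongly regular, and its
nontrivial eigenvalues are $b^+=-1-b_1/(1+\theta_d)$ and
$b^-=-1-b_1/(1+\theta_1)$ (Theorem \ref{local} below).
\item $a_1\ne0$, and some, or every, edge is tight with respect to both
$\theta_1$ and $\theta_d$ (Theorem \ref{edges}).
\item $a_1\ne0$, $a_d=0$, and $\Gamma$ is 1-homogeneous with respect to some,
or every, edge (Theorem \ref{homog}).
\item $\Gamma$ is nonbipartite, and its intersection numbers are specified
rational functions of $d$ parameters (Theorem \ref{param}).
\end{enumerate}
We prove all of this from the textbook facts in Section 2.

\medskip\noindent
The bound and (i) already have a short proof, due to Juri\v{s}i\'c and Koolen
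\cite{JK}; see \cite[Sect.~6.1.1]{DKT}. They sum a quadratic polynomial over
the eigenvalues of a local graph and apply Terwilliger's bounds on those
eigenvalues \cite{Ter}, \cite[Thm.~4.4.3]{BCN}. Pascasio \cite{Pas2} obtained
the bound from the Krein conditions. Sections 3 and 4 recast the argument of
\cite{Ter,JK} as a sum of squares, and we claim no new idea for the inequality
itself. The purpose of the recasting is that equality becomes the matrix
equation $E_1\Pi E_d=0$, which involves vertices at every distance from the
base vertex. Our simplification lies in deriving (ii)--(iv), which occupy most
of \cite{JKT}, from this equation.

\medskip\noindent
The largest saving concerns (iii). In \cite{JKT} the parametrization comes
first. It yields $a_d=0$ and formulas for certain triple intersection numbers,
and three double counts then give the parameters of the partition. Here
$a_d=0$ is read from one entry of $E_1\Pi E_d$. For 1-homogeneity we note that
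a certain module for the Bose--Mesner algebra lies in the span of the cells and
is too large to be a proper subspace. The module and its dimension come from
\cite[Thm.~5.2]{JKT}, where they serve for the converse only. The closest
earlier argument we know is that of Go and Terwilliger \cite{GT}, who show that
the local eigenvectors for $b^\pm$ generate thin modules of dimension $d-1$
for the subconstituent algebra. For related generalizations see
\cite{CN,JT}. We do not need that algebra.

\medskip\noindent
For (iv) we use the link between tightness and products of cosine sequences
found by Pascasio \cite{Pas1}; see also \cite{PT}. A change of variables then
reduces both directions of the parametrization to one pair of linear
equations.

\section{Preliminaries}

We fix notation and list the facts that will be quoted; see \cite{BCN,God} for
background. Throughout the paper $\Gamma$ is a distance-regular graph with
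vertex set $X$, diameter $d\ge3$ and valency $k$. We write $\Gamma_i(x)$ for
the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. If
$z\in\Gamma_i(x)$, then $x$ has $c_i$, $a_i$, $b_i$ neighbours at distance
$i-1$, $i$, $i+1$ from $z$, respectively. Thus $c_i+a_i+b_i=k$, $c_1=1$,
$b_d=0$, and $b_{i-1},c_i>0$ for $1\le i\le d$.

The space $\R^X$ has the orthonormal basis $\{\hat x\mid x\in X\}$. We write
$J$ for the all-ones matrix and $\|N\|^2=\tr(NN^t)$. The adjacency matrix
$A=A_1$ generates the Bose--Mesner algebra $M$. One basis of $M$ consists of
the distance matrices $A_0,\dots,A_d$. Another consists of the orthogonal
projections $E_0=|X|^{-1}J,E_1,\dots,E_d$ onto the eigenspaces for
$\theta_0>\theta_1>\cdots>\theta_d$. An eigenvalue is \emph{nontrivial} if it
differs from $k$.

The projection $E$ for an eigenvalue $\theta$ is a positive multiple of a
matrix $S_\theta=\sum_i\sigma_iA_i$ with $\sigma_0=1$. The numbers
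$\sigma_0,\dots,\sigma_d$ form the \emph{cosine sequence} of $\theta$, and
$\sigma_1=\theta/k$. We drop the subscript $1$ from such sequences, writing
$\sigma=\sigma_1$, $\rho=\rho_1$.

\begin{lemma}\label{facts}
The graph $\Gamma$ has the following standard properties.
\begin{enumerate}
\item \textup{\cite[Sect.~4.1.B]{BCN}} Complex numbers
$\sigma_0=1,\sigma_1,\dots,\sigma_d$ form a cosine sequence if and only if
\begin{equation}\label{rec}
c_i(\sigma_{i-1}-\sigma_i)+b_i(\sigma_{i+1}-\sigma_i)=k(\sigma-1)\sigma_i
\qquad(1\le i\le d),
\end{equation}
the term containing $b_d$ being omitted.
\item \textup{\cite[Lem.~13.2.1]{God}} The cosines of $\theta_1$ strictly
decrease. Those of $\theta_d$ are nonzero and alternate in sign.
\item \textup{\cite[Prop.~3.2.3]{BCN}} $\theta_d\ge-k$, with equality exactly
when $\Gamma$ is bipartite.
\end{enumerate}
\end{lemma}

\noindent
At $i=1$, line (\ref{rec}) reads
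\begin{equation}\label{second}
b_1(\sigma-\sigma_2)=(1-\sigma)(1+\theta).
\end{equation}
With Lemma \ref{facts}(ii) this gives $\theta_d<-1<\theta_1$. So $b^+$ and
$b^-$ are defined, and $b^-<-1<b^+$.

We also use two facts about regular graphs. Such a graph is connected exactly
when its valency is a simple eigenvalue, and a connected one with exactly three
distinct eigenvalues is strongly regular.

\section{The Fundamental Bound}

For real numbers $\theta,\theta'$ put
\[
\psi(\theta,\theta')=1+\frac{(1+\theta)(1+\theta')}{b_1}-\frac{\theta\theta'}{k}.
\]
Since $k=a_1+b_1+1$, we have
$kb_1\psi(\theta,\theta')=(a_1+1)\theta\theta'+k(\theta+\theta')+k(b_1+1)$,
that is,
\begin{equation}\label{slack}
\frac{kb_1}{a_1+1}\,\psi(\theta,\theta')=
\Bigl(\theta+\frac{k}{a_1+1}\Bigr)\Bigl(\theta'+\frac{k}{a_1+1}\Bigr)
+\frac{ka_1b_1}{(a_1+1)^2}.
\end{equation}
Thus (\ref{FB}) says that $\psi(\theta_1,\theta_d)\ge0$.

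\begin{definition}
Given a vertex $x$, let $V$ be the space of vectors that are supported on
$\Gamma(x)$ and have sum zero, and let $\Pi$ be the orthogonal projection of
$\R^X$ onto $V$. So $\Pi$ restricts a vector to $\Gamma(x)$ and subtracts its
mean there. For real $\lambda$ put
\[
P_\lambda=\Pi-\frac{1+\lambda}{b_1}\,\Pi A_2\Pi .
\]
\end{definition}

\noindent
Every vector of $M\hat x$ is constant on $\Gamma(x)$, so is killed by $\Pi$.
For $y\in\Gamma(x)$ we have $\Pi\hat y=\hat y-k^{-1}A\hat x$, and therefore
\begin{equation}\label{drop}
\Pi N\Pi\hat y=\Pi N\hat y\qquad(N\in M,\ y\in\Gamma(x)).
\end{equation}

\begin{lemma}\label{gram}
Let $x\in X$, and let $\theta,\theta'$ be nontrivial eigenvalues of $\Gamma$.
Then
\begin{align}
\Pi S_\theta\Pi&=(1-\theta/k)P_\theta,\label{block}\\
\langle P_\theta\hat y,P_{\theta'}\hat y\rangle&=\psi(\theta,\theta')
\qquad(y\in\Gamma(x)).\label{inner}
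\end{align}
\end{lemma}

\begin{proof}
On $\Gamma(x)\times\Gamma(x)$ the matrix $S_\theta$ agrees with
$\sigma J+(1-\sigma)I-(\sigma-\sigma_2)A_2$. As $J\Pi=0$, line (\ref{block})
follows from (\ref{second}).

By (\ref{drop}), $P_\theta\hat y=\Pi p$, where $p$ is $1$ at $y$, is
$-(1+\theta)/b_1$ at the $b_1$ vertices of $\Gamma(x)\cap\Gamma_2(y)$, and is
$0$ elsewhere. The entries of $p$ add up to $-\theta$. With $p'$ defined in the
same way from $\theta'$, we get
$\langle\Pi p,\Pi p'\rangle=\langle p,p'\rangle-\theta\theta'/k
=\psi(\theta,\theta')$.
\end{proof}

\noindent
Let $E$ be the projection for $\theta$. By (\ref{block}), $P_\theta$ is a
positive multiple of $\Pi E\Pi=(E\Pi)^t(E\Pi)$. Hence $P_\theta$ is positive
semidefinite, and it kills the same vectors of $V$ as $E$ does.

\begin{theorem}\label{bound}
Let $x\in X$, and let $\theta,\theta'$ be nontrivial eigenvalues of $\Gamma$,
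with projections $E,F$. Then $\psi(\theta,\theta')\ge0$; in particular
\textup{(\ref{FB})} holds. Moreover, these conditions are equivalent:
\[
\textup{(i)}\ \ \psi(\theta,\theta')=0;\qquad
\textup{(ii)}\ \ E\Pi F=0;\qquad
\textup{(iii)}\ \ P_\theta P_{\theta'}=0.
\]
\end{theorem}

\begin{proof}
Summing (\ref{inner}) over $y$ gives
$k\psi(\theta,\theta')=\tr(P_\theta P_{\theta'})$. This is a positive multiple
of
\[
\tr(\Pi E\Pi F\Pi)=\tr(E\Pi F\cdot F\Pi E)=\|E\Pi F\|^2 .
\]
The inequality follows, and so do (iii) \To\ (i) \To\ (ii). Finally (ii) \To\
(iii), since $P_\theta P_{\theta'}$ is a multiple of $\Pi E\Pi F\Pi$.
\end{proof}

\begin{remark}
For nonbipartite $\Gamma$, a second form of the bound in \cite[Thm.~6.2]{JKT}
is $g(\theta_d)\le g(\theta_1)$, where
$g(\theta)=\frac{k+\theta(a_1+1)}{(k+\theta)(1+\theta)}$. It follows too, with
the same case of equality, since
\[
g(\theta_1)-g(\theta_d)=
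\frac{kb_1(\theta_d-\theta_1)}{(1+\theta_1)(1+\theta_d)(k+\theta_1)(k+\theta_d)}
\,\psi(\theta_1,\theta_d)
\]
and the fraction is positive.
\end{remark}

\noindent
Next we see why only $\theta_1$ and $\theta_d$ matter.

\begin{lemma}\label{extreme}
Let $\theta$ be a nontrivial eigenvalue of $\Gamma$ such that $P_\theta$ kills
a nonzero $v\in V$. Then $\theta\in\{\theta_1,\theta_d\}$.
\end{lemma}

\begin{proof}
The affine function $\lambda\mapsto\langle v,P_\lambda v\rangle$ is positive at
$-1$ and zero at $\theta$, so it changes sign at $\theta$. It is nonnegative at
$\theta_1$ and $\theta_d$, so $\theta$ cannot lie strictly between them.
\end{proof}

\begin{corollary}\label{pair}
Suppose $\Gamma$ is nonbipartite, and $\psi(\theta,\theta')=0$ for nontrivial
eigenvalues $\theta,\theta'$. Then $a_1\ne0$, the matrices
$P_\theta,P_{\theta'}$ are nonzero, and
$\{\theta,\theta'\}=\{\theta_1,\theta_d\}$. In particular $\Gamma$ is tight.
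\end{corollary}

\begin{proof}
If $a_1=0$, then $(\theta+k)(\theta'+k)=0$ by (\ref{slack}), contrary to Lemma
\ref{facts}(iii). So $a_1\neq0$, and (\ref{slack}) shows that
$\psi(\lambda,\lambda)>0$ for all real $\lambda$. Hence $\theta\ne\theta'$, and
$P_\theta,P_{\theta'}$ are nonzero by (\ref{inner}). Each kills the image of
the other by Theorem \ref{bound}, so Lemma \ref{extreme} applies to both.
\end{proof}

\noindent
Since a bipartite graph has $a_1=0$, we conclude that
\begin{equation}\label{tight}
\Gamma\text{ is tight}\quad\Longleftrightarrow\quad
a_1\ne0\ \text{ and }\ \psi(\theta_1,\theta_d)=0 .
\end{equation}

\section{The local graph}

The \emph{local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$. It
is regular of valency $a_1$, so its adjacency matrix preserves $V$ and acts
there as $B=\Pi A\Pi$. From $\Pi(I+A+A_2)\Pi=\Pi J\Pi=0$ we get
\begin{equation}\label{PB}
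P_{\theta_1}=\frac{1+\theta_1}{b_1}(B-b^-\Pi),\qquad
P_{\theta_d}=\frac{1+\theta_d}{b_1}(B-b^+\Pi).
\end{equation}

\begin{theorem}\label{local}
These conditions on $\Gamma$ are equivalent.
\begin{enumerate}
\item $\Gamma$ is tight.
\item Every local graph is connected and strongly regular, with eigenvalues
$a_1,b^+,b^-$.
\item Some local graph is connected and strongly regular, with eigenvalues
$a_1,b^+,b^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) \To\ (ii) Take any $x\in X$. By Theorem \ref{bound} and Corollary
\ref{pair}, the two matrices in (\ref{PB}) are nonzero and have product zero.
So the eigenvalues of $B$ on $V$ are exactly $b^+$ and $b^-$. Neither equals
$a_1$. Otherwise $\theta_d$ or $\theta_1$ would equal $-k/(a_1+1)$, and the
left side of (\ref{FB}) would vanish while the right side is negative. Thus
$\Delta(x)$ has three distinct eigenvalues, and its valency is a simple one.

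(ii) \To\ (iii) is trivial.

(iii) \To\ (i) Let $\Delta(x)$ be such a graph. Connectedness implies that
$a_1\ne0$ and that $a_1$ is not an eigenvalue of $B$ on $V$. So
$P_{\theta_1}P_{\theta_d}=0$ by (\ref{PB}). Apply Theorem \ref{bound} and
(\ref{tight}).
\end{proof}

\section{Tight edges}

\begin{definition}
Suppose $a_1\ne0$, and let $xy$ be an edge. Let $w$ be the characteristic
vector of $\Gamma(x)\cap\Gamma(y)$, and put $H=\Span\{\hat x,\hat y,w\}$. As in
\cite{JKT}, the edge is \emph{tight with respect to} a nontrivial eigenvalue
$\theta$, with projection $E$, if $E\hat x,E\hat y,Ew$ are linearly dependent.
\end{definition}

\noindent
We work in the subspace $K$ of $V$ spanned by
\begin{equation}\label{uBu}
u=\Pi\hat y=\hat y-k^{-1}A\hat x,\qquad
Bu=\Pi w=w-a_1k^{-1}A\hat x .
\end{equation}
A nontrivial combination of $\hat y$ and $w$ is nonzero but vanishes on
$\Gamma(x)\cap\Gamma_2(y)$, so it is not constant on $\Gamma(x)$. Hence
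$\dim K=2$. For each nontrivial $\theta$ we have $P_\theta u\ne0$, since
$\|P_\theta u\|^2=\psi(\theta,\theta)>0$.

\begin{lemma}\label{dimEH}
Suppose $a_1\ne0$. Let $xy$ be an edge, and let $\theta$ be a nontrivial
eigenvalue with projection $E$. Then $xy$ is tight with respect to $\theta$ if
and only if $P_\theta$ kills a nonzero vector of $K$. In that case
$\dim EH=2$ and $\theta\in\{\theta_1,\theta_d\}$.
\end{lemma}

\begin{proof}
By (\ref{uBu}) and $EA=\theta E$, we have $EH=\R E\hat x+EK$. The sum is
orthogonal because $\Pi E\hat x=0$. As $E\hat x\ne0$, it follows that
$\dim EH=3-\dim(K\cap\ker P_\theta)$. Now use $P_\theta u\ne0$ and Lemma
\ref{extreme}.
\end{proof}

\begin{theorem}\label{edges}
These conditions on $\Gamma$ are equivalent.
\begin{enumerate}
\item $\Gamma$ is tight.
\item $a_1\ne0$, and each edge is tight with respect to $\theta_1$ and to
$\theta_d$.
\item $a_1\ne0$, and some edge is tight with respect to $\theta_1$ and to
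$\theta_d$.
\end{enumerate}
When they hold, each edge $xy$ satisfies
\begin{equation}\label{Ew}
E_1w=b^+E_1\hat y+\frac{(a_1-b^+)\theta_1}{k}E_1\hat x,\qquad
E_dw=b^-E_d\hat y+\frac{(a_1-b^-)\theta_d}{k}E_d\hat x .
\end{equation}
\end{theorem}

\begin{proof}
(i) \To\ (ii) We have $a_1\ne0$ by (\ref{tight}). Since $E_1\Pi E_d=0$, both
$E_1P_{\theta_d}u$ and $E_dP_{\theta_1}u$ vanish. Written out using (\ref{PB})
and (\ref{uBu}), these are the dependencies (\ref{Ew}).

(ii) \To\ (iii) is trivial.

(iii) \To\ (i) Let $xy$ be such an edge. By Lemma \ref{dimEH} and (\ref{PB}),
the plane $K$ contains eigenvectors of $B$ for $b^-$ and for $b^+$, and these
span it. Hence $P_{\theta_1}P_{\theta_d}u=0$, and $\psi(\theta_1,\theta_d)=0$
by (\ref{inner}).
\end{proof}

\section{The 1-homogeneous property}

\begin{definition}
The \emph{cells} of an edge $xy$ are the nonempty sets
$D_i^j=\Gamma_i(x)\cap\Gamma_j(y)$. Let $W$ be the space of vectors that are
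constant on each cell. We call $\Gamma$ \emph{1-homogeneous with respect to}
$xy$ if $AW\subseteq W$, that is, if for $z\in D_i^j$ the number
$|\Gamma(z)\cap D_r^s|$ depends only on $i,j,r,s$. Following Nomura \cite{Nom},
we call $\Gamma$ \emph{1-homogeneous} if this holds for all edges, with the
same numbers.
\end{definition}

\noindent
The definition in \cite{JKT} does not ask for the same numbers. Theorem
\ref{homog} covers both versions, and the next lemma serves for both of its
directions.

\begin{lemma}\label{squeeze}
Suppose $a_1\ne0$ and $a_d=0$, and let $xy$ be an edge with $MH\subseteq W$,
where $MH=\Span\{Nv\mid N\in M,\ v\in H\}$. Then $MH=W$, and $xy$ is tight with
respect to $\theta_1$ and to $\theta_d$.
\end{lemma}

\begin{proof}
As $a_d=0$, the set $D_d^d$ is empty. So the cells are among
$D_{i-1}^i,D_i^{i-1}$ $(1\le i\le d)$ and $D_i^i$ $(1\le i\le d-1)$. Let $t$
count the nontrivial eigenvalues with respect to which $xy$ is tight. The space
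$MH$ is the direct sum of the $E_iH$, and $\dim E_0H=1$. By Lemma \ref{dimEH},
\[
3d+1-t=\dim MH\le\dim W\le 3d-1 .
\]
By the same lemma only $\theta_1$ and $\theta_d$ can contribute to $t$. Hence
$t=2$, and equality holds throughout.
\end{proof}

\begin{theorem}\label{homog}
These conditions on $\Gamma$ are equivalent.
\begin{enumerate}
\item $\Gamma$ is tight.
\item $\Gamma$ is 1-homogeneous, $a_1\ne0$, and $a_d=0$.
\item $\Gamma$ is 1-homogeneous with respect to some edge, $a_1\ne0$, and
$a_d=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) \To\ (ii) We know $a_1\ne0$. Fix an edge $xy$, and let $(\sigma_i)$,
$(\rho_i)$ be the cosine sequences of $\theta_1$, $\theta_d$.

To see that $a_d=0$, take $z\in\Gamma_d(x)$, and let $\chi$ be the
characteristic vector of $\Gamma(x)\cap\Gamma_{d-1}(z)$. The $(z,z)$-entry of
$E_1\Pi E_d=0$ gives
\[
0=\langle\Pi S_{\theta_1}\hat z,\Pi S_{\theta_d}\hat z\rangle
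=(\sigma_{d-1}-\sigma_d)(\rho_{d-1}-\rho_d)\,\|\Pi\chi\|^2 .
\]
By Lemma \ref{facts}(ii), $\Pi\chi=0$. So the nonzero vector $\chi$ is constant
on $\Gamma(x)$, which means $c_d=k$ and $a_d=0$.

Next we show $MH\subseteq W$. Certainly $W$ contains $M\hat x$, $M\hat y$ and
$Jw$, and so by (\ref{Ew}) it contains $E_1w$ and $E_dw$. On any three
consecutive indices the sequences $(1)$, $(\sigma_j)$, $(\rho_j)$ are linearly
independent, since the second is strictly monotone and the third is not
monotone. Given $N\in M$ and $0\le i\le d$, we can therefore choose
$N'\in\Span\{J,E_1,E_d\}$ in which $A_j$ has the same coefficient as in $N$
whenever $|j-i|\le1$. Since $w$ is supported on $\Gamma(x)$, the vector $Nw$
agrees on $\Gamma_i(x)$ with $N'w\in W$. Each cell lies in one $\Gamma_i(x)$,
so $Nw\in W$.

Now Lemma \ref{squeeze} gives $W=MH$, and this space is $A$-invariant.

It remains to compare different edges. The sizes $|D_i^j|$, the choice of $N'$
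and the coefficients in (\ref{Ew}) do not depend on $xy$. So for $N\in M$,
neither do the values of $N\hat x$, $N\hat y$, $Nw$ on $D_i^j$. Write the
characteristic vector of $D_r^s$ for one edge as $N_1\hat x+N_2\hat y+N_3w$,
with $N_1,N_2,N_3\in M$. The same expression is then valid for every edge.
Multiplying it by $A$, we see that the numbers $|\Gamma(z)\cap D_r^s|$
$(z\in D_i^j)$ are the same for every edge.

(ii) \To\ (iii) is trivial.

(iii) \To\ (i) For the given edge, $W$ is $A$-invariant and contains $H$, so it
contains $MH$. Apply Lemma \ref{squeeze} and Theorem \ref{edges}.
\end{proof}

\section{A parametrization}

The last characterization comes from the diagonal of $E_1\Pi E_d$. We keep the
terminology of \cite{JKT}.

\begin{definition}
Suppose $\Gamma$ is tight and $\{\theta,\theta'\}=\{\theta_1,\theta_d\}$, with
cosine sequences $(\sigma_i)$, $(\rho_i)$. The \emph{auxiliary parameter} of
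$\theta$ is
\begin{equation}\label{aux}
\eps=\frac{k^2-\theta\theta'}{k(\theta-\theta')}=\frac{1-\sigma\rho}{\sigma-\rho}.
\end{equation}
The sequence $(\sigma_i)$ is \emph{feasible} if $\sigma_{i-1}\ne\sigma_{i+1}$
for $1\le i\le d-1$.
\end{definition}

\noindent
The following lemma is part of \cite[Thm.~8.3]{JKT}. Our proof is a one-step
form of the Christoffel--Darboux argument in \cite{Pas1,PT}.

\begin{lemma}\label{product}
Suppose $\Gamma$ is nonbipartite. Let $\theta,\theta'$ be nontrivial
eigenvalues with cosine sequences $(\sigma_i)$, $(\rho_i)$, and let
$\eps\in\mathbb C$. These conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is tight, $\{\theta,\theta'\}=\{\theta_1,\theta_d\}$, and
\textup{(\ref{aux})} holds.
\item For $0\le i,j\le d$ with $|i-j|=1$,
\begin{equation}\label{link}
\rho_j(\sigma_j-\eps\sigma_i)=\rho_i(\sigma_i-\eps\sigma_j).
\end{equation}
\end{enumerate}
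\end{lemma}

\begin{proof}
Condition (ii) says that the numbers
\[
e_i=\sigma_i\rho_i-\sigma_{i-1}\rho_{i-1}
-\eps(\sigma_{i-1}\rho_i-\sigma_i\rho_{i-1})\qquad(1\le i\le d)
\]
all vanish. Let $1\le i\le d-1$ and $z\in\Gamma_i(x)$. The vectors
$S_\theta\hat z$ and $S_{\theta'}\hat z$ have means $\sigma\sigma_i$ and
$\rho\rho_i$ on $\Gamma(x)$, so
\[
\delta_i:=\langle\Pi S_\theta\hat z,\Pi S_{\theta'}\hat z\rangle
=c_i\sigma_{i-1}\rho_{i-1}+a_i\sigma_i\rho_i+b_i\sigma_{i+1}\rho_{i+1}
-k\sigma\rho\,\sigma_i\rho_i .
\]
In $b_ie_{i+1}-c_ie_i$, the terms free of $\eps$ add up to
$\delta_i+k(\sigma\rho-1)\sigma_i\rho_i$. The coefficient of $-\eps$ is
$k(\rho-\sigma)\sigma_i\rho_i$, by (\ref{rec}) for the two sequences. Thus
\begin{equation}\label{step}
b_ie_{i+1}-c_ie_i=\delta_i+k\sigma_i\rho_i\,e_1\qquad(1\le i\le d-1).
\end{equation}

(i) \To\ (ii) All $\delta_i$ vanish by Theorem \ref{bound}, and $e_1=0$ by
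(\ref{aux}). So all $e_i$ vanish by (\ref{step}).

(ii) \To\ (i) Line (\ref{step}) gives $\delta_1=0$, while
$\delta_1=(1-\sigma)(1-\rho)\psi(\theta,\theta')$ by
(\ref{drop})--(\ref{inner}). Apply Corollary \ref{pair}, and solve $e_1=0$ for
$\eps$.
\end{proof}

\noindent
Here is the change of variables announced in the introduction.

\begin{lemma}\label{linear}
Let $\eps\ne-1$ and $\sigma_0=1,\sigma_1,\dots,\sigma_d$ be complex numbers
such that
\begin{equation}\label{nondeg}
\sigma_j\ne\eps\sigma_i\quad\text{whenever }|i-j|=1 .
\end{equation}
Define $(\rho_i)$ by $\rho_0=1$ and \textup{(\ref{link})}. Put $\beta_d=0$ and
\[
\beta_i=b_i\,\frac{\sigma_{i+1}-\sigma_i}{\sigma_{i+1}-\eps\sigma_i}\quad(0\le i<d),
\qquad
\gamma_i=c_i\,\frac{\sigma_{i-1}-\sigma_i}{\sigma_{i-1}-\eps\sigma_i}\quad(0<i\le d).
\]
Then $k(\rho-1)=-(1+\eps)\beta_0$. Moreover $(\sigma_i)$ and $(\rho_i)$ are both
cosine sequences if and only if
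\begin{equation}\label{system}
\gamma_i+\beta_i=\beta_0,\qquad
\gamma_i\sigma_{i-1}+\beta_i\sigma_{i+1}=\beta_0\sigma\sigma_i
\qquad(1\le i\le d).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{link}) and (\ref{nondeg}) no $\rho_i$ is zero, and
\[
\rho_j-\rho_i=-(1+\eps)\rho_i\,\frac{\sigma_j-\sigma_i}{\sigma_j-\eps\sigma_i}
\qquad(|i-j|=1).
\]
The case $(i,j)=(0,1)$ is the first assertion. Hence (\ref{rec}) for
$(\rho_i)$, divided by $-(1+\eps)\rho_i$, is the first equation of
(\ref{system}). For $(\sigma_i)$, line (\ref{rec}) reads
\[
\gamma_i(\sigma_{i-1}-\eps\sigma_i)+\beta_i(\sigma_{i+1}-\eps\sigma_i)
=\beta_0(\sigma-\eps)\sigma_i .
\]
This is the second equation minus $\eps\sigma_i$ times the first.
\end{proof}

\begin{theorem}\label{param}
Suppose $\Gamma$ is nonbipartite. For complex numbers
$\sigma_0,\dots,\sigma_d,\eps,h$, these conditions are equivalent.
\begin{enumerate}
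\item $\Gamma$ is tight, $(\sigma_i)$ is a feasible cosine sequence with
auxiliary parameter $\eps$, and
\begin{equation}\label{h}
h=\frac{(1-\sigma)(1-\sigma_2)}{(\sigma^2-\sigma_2)(1-\eps\sigma)} .
\end{equation}
\item $\sigma_0=1$, $\sigma_{d-1}=\sigma\sigma_d$, $\eps\ne-1$, and the
following hold with nonzero denominators:
\begin{align}
k=c_d&=h\,\frac{\sigma-\eps}{\sigma-1},\label{k}\\
b_i&=h\,\frac{(\sigma_{i-1}-\sigma\sigma_i)(\sigma_{i+1}-\eps\sigma_i)}
{(\sigma_{i-1}-\sigma_{i+1})(\sigma_{i+1}-\sigma_i)}
\qquad(1\le i\le d-1),\label{b}\\
c_i&=h\,\frac{(\sigma_{i+1}-\sigma\sigma_i)(\sigma_{i-1}-\eps\sigma_i)}
{(\sigma_{i+1}-\sigma_{i-1})(\sigma_{i-1}-\sigma_i)}
\qquad(1\le i\le d-1).\label{c}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition, consecutive terms of $(\sigma_i)$ differ, and
$\sigma_{i-1}\ne\sigma_{i+1}$ for $1\le i\le d-1$. So whenever Lemma
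\ref{linear} applies, $\beta_0\ne0$ and (\ref{system}) is equivalent to
\begin{equation}\label{solved}
\begin{gathered}
\beta_i=\beta_0\frac{\sigma_{i-1}-\sigma\sigma_i}{\sigma_{i-1}-\sigma_{i+1}},
\qquad
\gamma_i=\beta_0\frac{\sigma_{i+1}-\sigma\sigma_i}{\sigma_{i+1}-\sigma_{i-1}}
\qquad(1\le i\le d-1),\\
\gamma_d=\beta_0,\qquad \sigma_{d-1}=\sigma\sigma_d .
\end{gathered}
\end{equation}
The last of these equations forces $\sigma_d\ne0$ and
$\gamma_d=c_d(\sigma-1)/(\sigma-\eps)$. Thus (\ref{solved}) says precisely that
$\sigma_{d-1}=\sigma\sigma_d$ and that (\ref{k})--(\ref{c}) hold with $\beta_0$
in place of $h$. What remains is chiefly to check (\ref{nondeg}).

(i) \To\ (ii) Let $(\rho_i)$ be the cosine sequence of the other member of
$\{\theta_1,\theta_d\}$. Its consecutive terms differ, and (\ref{link}) holds by
Lemma \ref{product}. Also $1+\eps=(1+\sigma)(1-\rho)/(\sigma-\rho)\ne0$.

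No $\rho_i$ is zero. For $i=d$ this follows from (\ref{rec}). If $\rho_i=0$
with $0<i<d$, then (\ref{link}) gives $\sigma_{i-1}=\eps\sigma_i=\sigma_{i+1}$,
against feasibility. Now suppose $\sigma_j=\eps\sigma_i$ with $|i-j|=1$. Then
(\ref{link}) gives $\sigma_i=\eps\sigma_j$, so $(1+\eps)(\sigma_j-\sigma_i)=0$,
which is false. Hence (\ref{nondeg}) holds, and Lemma \ref{linear} yields
(\ref{solved}). Finally, (\ref{c}) at $i=1$, with $\beta_0$ for $h$ and
$c_1=1$, shows that the right side of (\ref{h}) is defined and equals $\beta_0$.

(ii) \To\ (i) Since $k$, $b_i$, $c_i$ are nonzero, (\ref{k})--(\ref{c}) give
(\ref{nondeg}) for $i<d$. For $i=d$, we have $\sigma_d\ne0$ because
$\sigma\sigma_d=\sigma_{d-1}\ne\sigma_d$, and so
$\sigma_{d-1}-\eps\sigma_d=(\sigma-\eps)\sigma_d\ne0$. Thus Lemma \ref{linear}
applies. By (\ref{k}) we have $\beta_0=h$, so (\ref{solved}) holds, and
$(\sigma_i)$, $(\rho_i)$ are cosine sequences satisfying (\ref{link}). Their
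eigenvalues are nontrivial, as $\sigma\ne1$ and $k(\rho-1)=-(1+\eps)h\ne0$. By
Lemma \ref{product}, $\Gamma$ is tight, and $(\sigma_i)$ belongs to $\theta_1$
or $\theta_d$ and has auxiliary parameter $\eps$. It is feasible since
$\sigma_{i-1}\ne\sigma_{i+1}$. Line (\ref{c}) at $i=1$ gives (\ref{h}).
\end{proof}

\noindent
In a tight graph the cosine sequence of $\theta_1$ is feasible, by Lemma
\ref{facts}(ii). So a nonbipartite $\Gamma$ is tight exactly when its
intersection numbers have the form in Theorem \ref{param}(ii). In view of
(\ref{h}) and $\sigma_{d-1}=\sigma\sigma_d$, they are then rational functions
of the $d$ parameters $\sigma_1,\dots,\sigma_{d-2},\sigma_d,\eps$.

\end{document}
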